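# The symmetry groups of Fibonacci-Lucas and other Stark SIC-POVMs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stabilizer in the extended Clifford group of every SIC-POVM fiducial given by the Stark-unit construction of Appleby, Flammia and Kopp. In dimension $d=\varepsilon+1+\varepsilon^{-1}\ge4$ it is cyclic of order $3\log\varepsilon/\log\eta$, where $\eta$ is the fundamental unit of the underlying quadratic order. In particular, the Fibonacci-Lucas SIC-POVMs conjectured by Grassl and Scott exist with a symmetry group of order exactly $6k$. They are the only members of the construction that attain the bound $3\log\varepsilon/\log\varphi$, where $\varphi$ is the golden ratio. The proof uses Stark's reciprocity law for real quadratic fields, established in a recent preprint of Radchenko and Wheeler.

## I. Introduction

Zauner [1] and Renes et al. [2] conjectured that Weyl-Heisenberg covariant SIC-POVMs exist in every dimension. Their additional symmetries were placed in the extended Clifford group by Appleby [3] and tabulated by Scott and Grassl [4]. Grassl and Scott [5] then proposed a family whose symmetry grows with the dimension. For $d_k=L_{2k}+1$, with $L_n$ the Lucas numbers, they predicted an anti-unitary symmetry of order $6k$ given by the Fibonacci matrix. They found solutions for $k\le7$ and checked by computer that these have no further symmetry.

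Existence has since been approached through number theory. Building on Refs. [6, 7], Appleby, Flammia and Kopp [8] constructed SIC-POVMs assuming Stark's conjecture and a convolution identity. The identity was proved in Refs. [9, 10], and the required reciprocity law in a subsequent preprint of Radchenko and Wheeler [11]. Ref. [8] also shows that the units of a quadratic order act as symmetries. The existence part of the Grassl-Scott conjecture follows by combining these works, and we claim no novelty for it.

Those results bound the symmetry group from below. To our knowledge, the absence of other symmetries has only been observed in examples. Here we prove it for every dimension and every order, maximal or not. This shows that the Fibonacci-Lucas family is optimal within the construction.

The idea of separating Stark units through the non-vanishing of $L'(0,\chi)$ goes back to Stark [14] and Roblot [15]. We have to handle, in addition, matrices that do not come from the Galois group and Euler factors of non-maximal orders.

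## II. Background and notation

Let $d\ge4$, and put $\bar d=d$ for odd $d$ and $\bar d=2d$ for even $d$. We use the displacement operators $D_u$, $u\in\mathbb Z^2$, of Ref. [3]. An element $V$ of the extended Clifford group maps $D_u$ to a root of unity times $D_{Fu}$. The matrix $F$ over $\mathbb Z_d$ has determinant $1$ if $V$ is unitary and $-1$ if $V$ is anti-unitary. For a matrix $F$ over $\mathbb Z_{\bar d}$ of determinant $\pm1$, we write $U_F$ for Appleby's operator. The *symmetry group* $S(\Pi)$ of a fiducial projector $\Pi$ is its stabilizer in the extended Clifford group modulo phases.

Define $\varepsilon>1$ by $\varepsilon+\varepsilon^{-1}=d-1$. The field $K=\mathbb Q(\varepsilon)\subset\mathbb R$ has conjugation $x\mapsto x'$, norm $\mathrm N$ and trace $\mathrm{Tr}$. Let $\Lambda\subset K$ be a lattice with $\varepsilon\Lambda=\Lambda$, and let $\mathcal O=\{x\in K:x\Lambda\subseteq\Lambda\}$ be its order. Such lattices correspond to the admissible quadratic forms of Ref. [8]. We denote the fundamental unit of $\mathcal O$ by $\eta>1$ and write $\varepsilon=\eta^m$.

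Let $\mathbb A$ be the ring of finite adeles of $K$. A hat denotes closure in $\mathbb A$. A *test function* is a locally constant, compactly supported map $f\colon\mathbb A\to\mathbb Q$. We put
$$\zeta(s,f)=\frac1{[\mathcal U:\Gamma]}\sum_{\beta\in K^\times/\Gamma}\operatorname{sgn}(\beta')\,f(\beta)\,|\mathrm N\beta|^{-s},\qquad h(f)=\frac{d}{ds}\zeta(s,f)\Big|_{s=0}.$$
Here $\mathcal U$ is the group of totally positive units of $K$, and $\Gamma$ is a subgroup of finite index that fixes $f$. For $u\in\Lambda/d\Lambda$, let $f_u$ be the indicator function of $u+d\hat\Lambda$.

We use four known results.

**(Q1) The construction** [8–11]. Identify $\Lambda$ with $\mathbb Z^2$. There are non-zero algebraic numbers $\nu(u)$, the normalized ghost overlaps of Ref. [8], together with $g\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ and $B\in\mathrm{GL}(2,\mathbb Z_{\bar d})$, such that
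$$\Pi=\frac1d\Big(I+\sum_{u\ne0}g\Big(\frac{\nu(u)}{\sqrt{d+1}}\Big)D_{Bu}\Big)\tag{1}$$
is a fiducial projector. The sum is over representatives of the non-zero classes in $\Lambda/d\Lambda$. We call any fiducial produced in this way a *Stark fiducial* of $\Lambda$.

**(Q2) Symmetries from units** [8, Sec. 7]. If $M$ is the matrix of multiplication by a unit of $\mathcal O$, then $U_{\pm BMB^{-1}}$ fixes $\Pi$ for one choice of sign.

**(Q3) The limit formula** [7, Thm. 1.1, together with the cocycle relation]. There is a constant $c\neq0$ with $\log|\nu(u)|=c\,h(f_u)$ for all $u\ne0$.

**(Q4) Stark's reciprocity law** [11, 14]. Let $\mathfrak c$ be a ray class modulo $\mathfrak m\infty'$, where $\infty'$ is the conjugate real place. Let $\mathfrak r$ be the class of $(\gamma)$ with $\gamma\equiv1\bmod\mathfrak m$ and $\gamma'<0$. Using partial zeta functions, put
$$Z(s,\mathfrak c)=\zeta(s,\mathfrak c)-\zeta(s,\mathfrak{rc}),\qquad X(\mathfrak c)=\exp Z'(0,\mathfrak c).$$
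For some $n\ge1$, the numbers $X(\mathfrak c)^n$ lie in the ray class field, and the Artin symbol of $\mathfrak a$ maps $X(\mathfrak c)^n$ to $X(\mathfrak{ac})^n$.

For the content of Ref. [11] we rely on the accounts in Refs. [12, 13]. Without that preprint, the following two statements are conditional on the rank-one abelian Stark conjecture for $K$.

**Theorem II.1.** *For every $d\ge4$ and every Stark fiducial $\Pi$ of $\Lambda$, the group $S(\Pi)$ is cyclic of order $3m$. It is generated by $U_{BMB^{-1}}$, where $M$ is the matrix of multiplication by $\eta$.*

**Corollary II.2.** *Let $\varphi=(1+\sqrt5)/2$.*

1. *For every $k\ge1$ there is a fiducial in dimension $d_k=L_{2k}+1$ whose symmetry group has order exactly $6k$ and is generated by $U_{F_f}$, where $F_f=\begin{pmatrix}0&1\\1&1\end{pmatrix}$.*
2. *Every Stark fiducial satisfies $|S(\Pi)|\le3\log\varepsilon/\log\varphi$. Equality holds exactly when $\mathcal O=\mathbb Z[\varphi]$. In that case $d=d_k$ for some $k$, and $\Pi$ is Clifford equivalent to a fiducial as in part 1.*
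3. *Every other Stark fiducial satisfies $|S(\Pi)|\le3\log\varepsilon/\log(1+\sqrt2)$.*

## III. Units modulo the dimension

Write $R=\mathcal O/d\mathcal O=\prod_pR_p$ and $T=R^\times=\prod_pT_p$, where $R_p=\mathcal O/p^a\mathcal O$ for $p^a\,\|\,d$. We regard each $T_p$ as a subgroup of $T$. Let $C\le T$ be the image of the infinite cyclic group $\{\xi\in\mathcal O^\times:\xi'>0\}$. The first part of the next proposition is known [6, 8].

**Proposition III.1.**

1. *A unit of $\mathcal O$ is congruent to $1$ modulo $d$ if and only if it is a power of $\varepsilon^3$. Hence $C$ is cyclic of order $3m$, $-1\notin C$, and the only elements of order three in $\pm C$ are $\varepsilon^{\pm1}$.*
2. *If $e\mid d$ and $\varepsilon\equiv1\bmod e\mathcal O$, then either $e=1$, or $e=3$ and $d\equiv3\bmod9$.*
3. *If $d\equiv3\bmod9$, then $T_3\cap\pm C=\{1\}$.*

*Proof.*

1. We have $\varepsilon^3-1=d\varepsilon(\varepsilon-1)$. The units congruent to $1$ do not include $-1$, so they are the powers of one unit $\xi$ with $|\xi|>1$. Its norm is $1$, and $d^2$ divides $\mathrm N(\xi-1)=2-\mathrm{Tr}\,\xi\ne0$. Thus $|\mathrm{Tr}\,\xi|\ge d^2-2>\mathrm{Tr}\,\varepsilon^2$. It follows that $|\xi|>\varepsilon^2$, and so $\xi=\varepsilon^3$.

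2. The number $e^2$ divides $\mathrm N(\varepsilon-1)=3-d$, and $e$ divides $d$.

3. Put $e=d/3\ge4$. The group $T_3$ has order $4$, $6$ or $8$. Suppose that a unit $\xi\equiv1\bmod e$ has prime order in $T$. Parts 1 and 2 exclude order three, so $\xi^2=\varepsilon^{3j}$ for some $j$. We have $\mathrm N\xi=1$ and $\xi\not\equiv\pm1\bmod d$, so $j$ is odd.

   Hence $\varepsilon$ has a square root $\xi_0\in\mathcal O$ of norm $1$ and trace $n=\sqrt{d+1}$. From $\xi_0^3=d\xi_0-n$ we get $\xi\equiv\pm n\bmod d$. Therefore $d/3\le n+1$, which gives $d\le15$. This leaves $d=12$, but $13$ is not a square. ∎

Let $\Theta$ be the set of characters $\theta$ of $T$ that are trivial on $C$ and satisfy $\theta(-1)=-1$. It is the non-trivial coset of a subgroup of index two in the dual of $T/C$. Therefore
$$\bigcap_{\theta\in\Theta}\ker\theta=C.\tag{2}$$

## IV. From overlaps to characters

Call a continuous character $\chi$ of $\mathbb A^\times$ *admissible* if it has finite order and $\chi(\beta)=\operatorname{sgn}\beta'$ for $\beta\in K^\times$. The corresponding Hecke character is odd at exactly one real place. Hence $L(s,\chi)$ has a simple zero at $s=0$. By Tate's thesis [16],
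$$\int_{\mathbb A^\times}f(x)\chi(x)|x|^s\,d^\times x=L(s,\chi)\,P(s,\chi,f)$$
with $P$ entire. We put $J_\chi(f)=P(0,\chi,f)$. For $f=\bigotimes_pf_p$ this is a product of local terms $J_p(f_p)$, which are studied in the Appendix.

**Proposition IV.1.** *If a test function satisfies $h(f)=0$, then $J_\chi(f)=0$ for every admissible $\chi$.*

*Proof.* For $x\in\mathbb A^\times$ put $f^x(y)=f(xy)$. Let $e_{\mathfrak m}$ be the indicator function of $1+\mathfrak m\hat{\mathcal O}_K$. Every coset of a fractional ideal in $\mathbb A$ is an idele times such a set. So $f=\sum_ir_i\,e_{\mathfrak m_i}^{y_i}$ with rational $r_i$.

Sending $\beta$ to the ideal of $x\beta$ shows that $\zeta(s,e_{\mathfrak m}^x)$ is a rational multiple of $|x|^{-s}Z(s,[x])$. Here $[x]$ is the ray class of $x$, and the multiple does not depend on $x$. Also $Z(0,\mathfrak c)=0$, because $Z$ is a combination of $L$-functions of admissible characters with some Euler factors removed. Hence
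$$\zeta(0,f^x)=0,\qquad h(f^x)=\sum_i\tilde r_i\log X([xy_i]),$$
with rational $\tilde r_i$ independent of $x$.

The equation $h(f)=0$ is thus a multiplicative relation between the numbers $X([y_i])$. We raise it to a suitable power and apply Artin symbols, using (Q4). This gives $h(f^x)=0$ for all $x$.

Now let $W\le\hat{\mathcal O}_K^\times$ be an open subgroup that fixes $f$ and lies in $\ker\chi$. Splitting the integral into cosets of $K^\times W$ gives
$$L(s,\chi)P(s,\chi,f)=\text{const}\cdot\sum_{x\in\mathbb A^\times/K^\times W}\chi(x)|x|^s\zeta(s,f^x).$$
Each term of this finite sum vanishes to second order at $s=0$. Since the zero of $L(s,\chi)$ is simple, $J_\chi(f)=0$. ∎

A lattice in a quadratic field is locally principal over its order, so $\hat\Lambda=y\hat{\mathcal O}$ for an idele $y$. We use $y$ to identify $\Lambda/d\Lambda$ with $R$. Let $\Sigma$ be the group of additive automorphisms $F$ of $R$ with $h(f_{Fu})=h(f_u)$ for all $u$.

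**Proposition IV.2.** *For every $\theta\in\Theta$ there are non-zero functions $\delta_p\colon R_p\to\mathbb C$, for $p\mid d$, with the following properties.*

1. *The product $\delta=\bigotimes_p\delta_p$ is invariant under $\Sigma$.*
2. *We have $\delta_p(tu)=\theta(t)\delta_p(u)$ for $t\in T_p$.*
3. *If $\mathcal O/p\mathcal O$ is a field and $\theta$ is non-trivial on $T_p$, then $\delta_p(1)\ne0$.*

*Proof.* On $\mathcal O^\times=K^\times\cap\hat{\mathcal O}^\times$ the character $\theta$ agrees with $\beta\mapsto\operatorname{sgn}\beta'$. Together they define a character of $K^\times\hat{\mathcal O}^\times$. This group has finite index in $\mathbb A^\times$, so the character extends to an admissible $\chi$.

Put $\delta_p(u)=J_p(\mathbf 1_{u+d\mathcal O_p})$. By Proposition A.1 these functions are non-zero and have property 3, and the factors with $p\nmid d$ are non-zero constants. Thus $J_\chi(f_u)$ is a non-zero constant times $\delta(u)$. Property 1 follows from Proposition IV.1 applied to $f_{Fu}-f_u$. Property 2 is a change of variables. ∎

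## V. The symmetry group

**Proposition V.1.** *Every element of $\Sigma$ is multiplication by an element of $C$.*

*Proof.* Let $F=(F_p)_p\in\Sigma$. For each $\theta\in\Theta$, invariance of the non-zero product $\delta$ implies that $\delta_p\circ F_p$ is a non-zero multiple of $\delta_p$. We first use only this property to show that
$$F_p(u)=\alpha u\quad\text{or}\quad F_p(u)=\beta u'\qquad\text{with }\alpha,\beta\in T_p.\tag{3}$$

The property is unchanged when $F_p$ is multiplied by an element of $T_p$. So whenever $F_p$ is known to preserve $T_p$, we normalize $F_p(1)=1$ and put $w(u)=F_p(u)/u$ for $u\in T_p$. Then
$$\theta(w(u))=1\quad\text{whenever }\delta_p(1)\ne0.\tag{4}$$

Call $\theta$ *primitive at $p$* if it is non-trivial on the stabilizer in $T_p$ of each non-unit of $R_p$. In that case $\delta_p$ has support exactly $T_p$, so $F_p$ preserves $T_p$ and (4) applies. We also use the fact that a character which is constant on more than half of a coset is constant on the whole coset.

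**Step 1: primes $p\neq3$.** The discriminant $(d+1)(d-3)$ of $\mathbb Z[\varepsilon]$ is prime to $p$. Hence $R_p=\mathbb Z_{p^a}[\varepsilon]$ with $\varepsilon^2+\varepsilon+1=0$, and $\varepsilon-\varepsilon'$ is invertible. We can therefore write
$$F_p(u)=\alpha u+\beta u',\qquad\det F_p=\mathrm N\alpha-\mathrm N\beta.$$
At $u=\varepsilon^j$ and $u=(\varepsilon-\varepsilon')\varepsilon^j$, the quotient $F_p(u)/u$ takes the values $\alpha\pm\beta\varepsilon^j$.

If $p$ is inert, then $T_p$ consists of the elements of additive order $p^a$ and is preserved by $F_p$. By (2), (4) and Proposition IV.2, all values of $w$ lie in $C$. In particular $\mathrm Nw=\pm1$.

If $p$ is split, then $p\ge7$ and $R_p=\mathbb Z_{p^a}\times\mathbb Z_{p^a}$. Fix $\theta\in\Theta$. For each even Dirichlet character $\lambda$ modulo $p^a$, the twist $\theta\cdot(\lambda\circ\mathrm N)$ also lies in $\Theta$. It is primitive at $p$ when both of its components have conductor $p^a$.

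- For $a=1$, at most two of the $(p-1)/2\ge3$ twists fail to be primitive. So $F_p$ preserves $T_p$ and permutes the two coordinate axes. This is (3).
- For $a\ge2$, the proportion of twists that fail is at most $2/p<1/2$. By (4), $\lambda(\mathrm Nw)$ is then independent of $\lambda$, so $\mathrm Nw=\pm1$.

Now suppose that $p\ge5$ and $\mathrm Nw=\pm1$. Put $A=\mathrm N\alpha+\mathrm N\beta$ and $t_j=\mathrm{Tr}(\alpha'\beta\varepsilon^j)$. Then
$$A\pm t_j\in\{1,-1\},\qquad t_0+t_1+t_2=0.$$
If some $t_j$ were non-zero, we would have $A=0$, and all $t_j$ would be $\pm1$. Three signs cannot sum to zero modulo $p$. So all $t_j$ vanish, and $\alpha'\beta=0$ because the trace form is non-degenerate. One of $\alpha,\beta$ is invertible since $\det F_p$ is, and (3) follows.

For $p=2$, which is inert, exactly one of $\alpha,\beta$ is divisible by $2$. Call it $\gamma$. As $\alpha+\beta=1$, we have
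$$w(\varepsilon^j)=1+\beta(\varepsilon^j-1)=\varepsilon^j\big(1+\alpha(\varepsilon^{-j}-1)\big).$$
The $2$-primary parts of these elements lie in $C$. So $C$ contains both $1+\gamma(\varepsilon-1)$ and $1+\gamma(\varepsilon^2-1)$. If $\gamma\ne0$ and $2^v\,\|\,\gamma$, these generate $(1+2^vR_2)/(1+2^{v+1}R_2)$, which is a Klein four-group. That is impossible because $C$ is cyclic. Hence $\gamma=0$, which is (3).

**Step 2: the prime $p=3$.** If $3\mid d$ and $d\not\equiv3\bmod9$, then $3$ divides $(d+1)(d-3)$ exactly once. In that case $R_3=\mathbb Z_{3^a}[\varepsilon]$ is local with maximal ideal $(\varepsilon-1)$. If $d\equiv3\bmod9$, then $R_3$ is $\mathbb F_9$, $\mathbb F_3\times\mathbb F_3$ or $\mathbb F_3[x]/(x^2)$, and $T_3\cap\pm C$ is trivial.

For $R_3=\mathbb F_9$, the argument for inert primes gives $w\in T_3\cap C=\{1\}$. For $R_3=\mathbb F_3\times\mathbb F_3$, every character of $T_3$ extends to a member of $\Theta$. One of them is primitive, so $F_3$ permutes the axes.

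In the remaining cases $R_3$ is local with residue field $\mathbb F_3$, and $T_3$ is the product of $\{\pm1\}$ and a $3$-group. Put $C_3=T_3\cap C$. If $3$ divides $|C_3|$, then $\varepsilon\in T_3$, so $d=3^a$ with $a\ge2$ by Proposition III.1. Cubes in $T_3$ are $\pm1$ modulo $3$, so $\varepsilon$ is not a cube. Thus there are two possibilities:

- $C_3\subseteq\{\pm1\}$, or
- $a\ge2$ and $C_3=\langle\varepsilon\rangle$.

Let $\mathfrak s$ be the minimal non-zero ideal of $R_3$. The group $1+\mathfrak s$ has order three and fixes every non-unit. In both possibilities it meets $\pm C$ trivially. Hence two thirds of $\Theta$ is primitive at $3$, and (2) and (4) give $w\in C_3$.

The subgroups $\ker(F_3-t)$ with $t\in C_3$ therefore cover $T_3$, which has $\tfrac23\,9^a$ elements. Suppose that all of them are proper. Two proper subgroups are too small to cover $T_3$, so $C_3=\langle\varepsilon\rangle$ and one kernel has index $3$. Any two kernels meet in at most three elements, so the other two have order at most $9$. But $\tfrac13\,9^a+18<\tfrac23\,9^a$ for $a\ge2$. Hence $F_3$ is a multiplication, and (3) holds for all $p$.

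**Step 3: conjugation does not occur.** Suppose that $F_p(u)=\beta u'$. Then $\delta_p\circ F_p$ transforms under $T_p$ by the character $t\mapsto\theta(t')$. So $\theta(t')=\theta(t)$ for all $\theta\in\Theta$, and (2) gives $t'/t\in C$ for all $t\in T_p$.

For $p=3$ only the case $\mathbb F_3\times\mathbb F_3$ remains, and there this contradicts Proposition III.1(3). For $p\ne3$ it shows that $C$ contains the $p$-components of $\varepsilon$ and of $-1$. The first has order three, so $\varepsilon\equiv1\bmod d/p^a$. By Proposition III.1(2), either $d=p^a$ or $d=3p^a\equiv3\bmod9$. In the first case $-1\in C$. In the second, the $3$-component of $-1$ lies in $\pm C$. Both contradict Proposition III.1.

Consequently $F$ is multiplication by some $\alpha\in T$. Invariance of $\delta$ gives $\theta(\alpha)=1$ for every $\theta\in\Theta$, and so $\alpha\in C$ by (2). ∎

*Proof of Theorem II.1.* Write $\Pi=\frac1d\sum_ub(u)D_u$, and let $V\in S(\Pi)$ have matrix $F$. Up to a root of unity, $b(Fu)$ equals $b(u)$ if $V$ is unitary. It equals $\overline{b(u)}=b(-u)$ if $V$ is anti-unitary. Put
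$$\tilde F=(\det F)\,B^{-1}FB.$$
By (1), $\nu(\tilde Fu)/\nu(u)$ is a root of unity for all $u\neq0$. Then (Q3) gives $\tilde F\in\Sigma$. By Proposition V.1, $V\mapsto\tilde F$ is a homomorphism from $S(\Pi)$ to $C$.

An element of its kernel is unitary with $F=I$, so it is a displacement operator. Only the trivial displacement fixes a fiducial, so the homomorphism is injective.

The group $C$ is generated by $\xi=\mathrm N(\eta)\eta$. By (Q2) the image contains $\xi$ or $-\xi$, and $-\xi\notin C$. Hence the homomorphism is onto. The symmetry mapping to $\xi$ is $U_{BMB^{-1}}$, where $M$ is the matrix of $\mathrm N(\xi)\xi=\eta$. ∎

*Proof of Corollary II.2.* For $d=d_k$ we have $\varepsilon=\varphi^{2k}$. Let $\mathcal O=\mathbb Z[\varphi]$, so that $\eta=\varphi$ and $3m=6k$. This ring has class number one, and multiplication by $\varphi$ has matrix $F_f$ in the basis $1,\varphi$. After a change of basis, $S(\Pi)$ is thus generated by $U_{BF_fB^{-1}}$.

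The number $5$ divides $(d+1)(d-3)$, which is congruent to $-3$ modulo $d$. So $5\nmid\bar d$, and the norm from $(\mathcal O/\bar d\mathcal O)^\times$ to $\mathbb Z_{\bar d}^\times$ is onto. Multiplying $B$ on the right by a polynomial in $F_f$, we may therefore assume $\det B=1$. Then $U_B^\dagger\Pi U_B$ has the property claimed in part 1.

In general $|S(\Pi)|=3\log\varepsilon/\log\eta$. The two smallest real quadratic units greater than $1$ are $\varphi$ and $1+\sqrt2$. If $\eta=\varphi$, then $\mathcal O=\mathbb Z[\varphi]$, and $m$ is even because $\mathrm N\varepsilon=1$. This proves parts 2 and 3. ∎

## VI. Two complements

### A. Symmetries of order two

By Theorem II.1, a Stark fiducial has an involutive symmetry exactly when $\varepsilon=\xi^2$ with $\xi\in\mathcal O$. If $\mathrm N\xi=1$, the involution is unitary and $d=(\mathrm{Tr}\,\xi)^2-1$. If $\mathrm N\xi=-1$, it is anti-unitary and $d=(\mathrm{Tr}\,\xi)^2+3$.

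Real fiducial vectors require odd $d$ [12]. So in the Clifford orbits of Stark fiducials they occur only for $d=4j^2+3$, as Van Loo and Oggier [12] conjecture in general. The unitary restriction holds for all SIC-POVMs and needs none of (Q1)–(Q4).

**Proposition VI.1.** *Suppose that a unitary $U\ne\pm I$ with $U^2=I$ permutes the lines of a SIC-POVM and fixes one of them. Then $d+1$ is a square.*

*Proof.* No two lines are orthogonal, so all fixed lines have the same eigenvalue, which we may take to be $1$. The $d^2$ projectors form a basis of the matrix algebra. Hence the number of fixed lines is $t^2$, where $t=\operatorname{tr}U$ is an integer with $0<|t|<d$.

On every other line, $\langle\psi|U|\psi\rangle=\pm1/\sqrt{d+1}$. The projectors sum to $dI$, so $dt=t^2+r/\sqrt{d+1}$ for an integer $r$. Since $t(d-t)\ne0$, the square root is rational. ∎

### B. Dimension $d=323$

Grassl and Scott [5] show that their exact solution $323c$ has symmetry group conjugate to $\langle F_f\rangle$. Together with $\zeta_{323}$ it generates a field $\mathbb E$ of degree $10\,368$. They exhibit a projector whose entries generate a field of degree $576$, and ask whether this is minimal. Within the orbit $323c$ it is. The proof uses only these facts and the Galois action on Clifford operators described in Ref. [18].

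**Proposition VI.2.** *The entries of any projector $\Pi$ in the orbit $323c$ generate a field $\mathbb L$ of degree at least $576$.*

*Proof.* The extended Clifford group acts on Hermitian matrices through linear maps defined over $\mathbb Q(\zeta_{323})$. So $\mathbb L(\zeta_{323})=\mathbb E$. Let $\sigma\in\operatorname{Gal}(\mathbb E/\mathbb L)$ send $\zeta_{323}$ to $\zeta_{323}^t$. It fixes $\Pi$ and maps $D_u$ to $D_{Hu}$, where $H=\operatorname{diag}(1,t)$. Hence $H$ normalizes the group of symmetry matrices. For its generator $F$, which is conjugate to $F_f$, we get $HFH^{-1}=F^j$.

Modulo $19$, the eigenvalues of $F$ are $5$ and $15$, of orders $9$ and $18$. This forces $j\equiv1\bmod18$.

Modulo $17$, the matrix $F$ has order $36$ and generates the field $\mathbb F_{289}$. The Frobenius automorphism would require $j\equiv17\bmod36$. So $H$ commutes with $F$ modulo $17$ and lies in this field. As $H$ has eigenvalue $1$, we get $t\equiv1\bmod17$. Therefore $[\mathbb E:\mathbb L]\le18$. ∎

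## VII. Conclusions

The units of the order account for all extended Clifford symmetries of a Stark fiducial. The order $6k$ found in Ref. [5] is therefore exact for all $k$. No Stark fiducial in a dimension below $d_k$ has a symmetry group that large.

Theorem II.1 does not cover SIC-POVMs outside the construction, and it is not known whether other Weyl-Heisenberg covariant ones exist for $d\ge4$. A logarithmic bound derived from the SIC-POVM equations alone remains open.

## References

1. G. Zauner, Ph.D. thesis, Universität Wien (1999); Int. J. Quantum Inf. **9**, 445 (2011).
2. J. M. Renes, R. Blume-Kohout, A. J. Scott, and C. M. Caves, J. Math. Phys. **45**, 2171 (2004).
3. D. M. Appleby, J. Math. Phys. **46**, 052107 (2005).
4. A. J. Scott and M. Grassl, J. Math. Phys. **51**, 042203 (2010).
5. M. Grassl and A. J. Scott, "Fibonacci-Lucas SIC-POVMs," J. Math. Phys. **58**, 122201 (2017).
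6. M. Appleby, S. Flammia, G. McConnell, and J. Yard, "Generating ray class fields of real quadratic fields via complex equiangular lines," arXiv:1604.06098.
7. G. S. Kopp, "The Shintani–Faddeev modular cocycle: Stark units from $q$-Pochhammer ratios," arXiv:2411.06763.
8. M. Appleby, S. T. Flammia, and G. S. Kopp, "A constructive approach to Zauner's conjecture via the Stark conjectures," arXiv:2501.03970.
9. D. Radchenko and C. Wheeler, "Real quadratic fields and finite quantum dilogarithms I," arXiv:2609.21892.
10. M. Appleby, S. T. Flammia, and G. S. Kopp, "The twisted convolution identity and ghost $r$-SICs from finite quantum dilogarithms," arXiv:2609.39192.
11. D. Radchenko and C. Wheeler, preprint on Stark reciprocity for real quadratic fields (2026); see Refs. [12, 13].
12. I. Van Loo and F. Oggier, "Real fiducial vectors only exist in dimensions $d\equiv3\pmod4$," arXiv:2610.13168.
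13. B. Varadarajan, "Exact Weyl-Heisenberg SICs from ghost-guided algebraic reconstruction," arXiv:2612.04533.
14. H. M. Stark, "$L$-functions at $s=1$. III," Adv. Math. **22**, 64 (1976).
15. X.-F. Roblot, "Stark's conjectures and Hilbert's twelfth problem," Exp. Math. **9**, 251 (2000).
16. J. Tate, "Fourier analysis in number fields and Hecke's zeta-functions," in *Algebraic Number Theory*, edited by J. W. S. Cassels and A. Fröhlich (Academic Press, 1967).
17. M. Kaneko, "On the local factor of the zeta function of quadratic orders," in *Zeta Functions, Topology and Quantum Physics* (Springer, 2005).
18. D. M. Appleby, H. Yadsan-Appleby, and G. Zauner, "Galois automorphisms of a symmetric measurement," arXiv:1209.1813.

## Appendix A: Non-vanishing of the local factors

In this appendix $\mathbb Z_p$ denotes the $p$-adic integers. Let $K_p=K\otimes\mathbb Q_p$, with maximal order $O_0$ and suborders $O_j=\mathbb Z_p+p^jO_0$. For a character $\chi$ of $K_p^\times$ of finite order, put
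$$J_p(f)=\Big[L_p(s,\chi)^{-1}\int_{K_p^\times}f(x)\chi(x)|x|^s\,d^\times x\Big]_{s=0},\qquad\operatorname{vol}(O_0^\times)=1.$$
We write $\ell=\prod(1-\chi(\mathfrak p))$ for the value of $L_p(s,\chi)^{-1}$ at $s=0$. The product is over the primes $\mathfrak p\mid p$ at which $\chi$ is unramified. The last computation below is a twisted form of the known evaluation of local zeta factors of quadratic orders [17].

**Proposition A.1.** *Let $a,c\ge0$, and let $\chi$ be trivial on the kernel of $O_c^\times\to(O_c/p^aO_c)^\times$. Then $J_p(\mathbf 1_{u+p^aO_c})\ne0$ for some $u\in O_c$. If $K_p$ is a field and $\chi$ is non-trivial on $O_c^\times$, one can take $u=1$.*

*Proof.* First let $\chi$ be non-trivial on $O_c^\times$, so that $a\ge1$. For $u=1$ the value is $\ell\operatorname{vol}(1+p^aO_c)$, which suffices unless $\ell=0$.

If $\ell=0$, then $K_p=\mathbb Q_p^2$ and, say, $\chi=(\chi_1,1)$. Here $\chi_1$ is ramified and trivial on $1+p^a\mathbb Z_p$. For the trivial character the normalized integral at $s=0$ is evaluation at $0$. So
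$$J_p(f)=\int f(x,0)\chi_1(x)\,d^\times x$$
for $f$ vanishing near the origin. The coset of $u=(p^c,0)$ meets the first axis in $p^c(1+p^a\mathbb Z_p)$, and it gives a non-zero value.

Now let $\chi$ be trivial on $O_c^\times$. Put $I_j=J_p(\mathbf 1_{O_j})$. Summing over $u$, it suffices to show $I_c\ne0$.

Let $z=\chi(p)$, and let $\kappa=1,-1,0$ according as $p$ is split, inert or ramified. For $j\ge1$ we have
$$O_j=O_j^\times\sqcup pO_{j-1},\qquad v_j:=\operatorname{vol}(O_j^\times)=\frac1{p^{j-1}(p-\kappa)}.$$
Hence $I_j=zI_{j-1}+\ell v_j$ if $\chi$ is trivial on $O_j^\times$. If $\chi$ is non-trivial on $O_j^\times$, then $I_j=0$.

Suppose that $\chi$ is non-trivial on $O_0^\times$. Being trivial on $\mathbb Z_p^\times$, it is ramified at every $\mathfrak p\mid p$, so $\ell=1$. Then $I_c=\sum_{j=j_0}^cz^{c-j}v_j$ for some $j_0$ with $1\le j_0\le c$. The first term is larger in modulus than all the others together, so $I_c\neq0$.

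Finally, suppose that $\chi$ is unramified. Then $I_0=1$, and for $c\ge1$ the recursion gives
$$(pz-1)\,\frac{I_c}{v_c}=p^{c-1}z^cY-\ell,\qquad Y=(p-\kappa)(pz-1)+p\ell.$$
The values of $\ell$ and $Y$ are as follows, where the $z_i$ are the values $\chi(\mathfrak p)$.

| $p$ | $z$ | $\ell$ | $Y$ |
|---|---|---|---|
| split | $z_1z_2$ | $(1-z_1)(1-z_2)$ | $(1-pz_1)(1-pz_2)$ |
| inert | $z_1$ | $1-z_1$ | $p^2z_1-1$ |
| ramified | $z_1^2$ | $1-z_1$ | $pz_1(pz_1-1)$ |

For $r>1$ and $|z_i|=1$ we have $|1-rz_i|^2=(r-1)^2+r|1-z_i|^2>|1-z_i|^2$. So $|Y|>|\ell|$ in all three cases, and $I_c\ne0$. ∎
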